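\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\HH{{\mathcal H}}
\newcommand\EE{{\mathcal E}}
\newcommand\KK{{\mathcal K}}
\newcommand\LL{{\rm L}^2}
\newcommand\HS{{\mathcal B}_2}
\newcommand\fg{{\mathfrak g}}
\newcommand\fz{{\mathfrak z}}
\newcommand\fs{{\mathfrak s}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fl{{\mathfrak l}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Phase retrieval for irreducible and regular representations}
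\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Continuous wavelet transforms, admissible vectors, phase retrieval,
coherent states, informational completeness, cyclic vectors}

\begin{abstract}
A vector $\eta$ in a unitary representation $\pi$ does phase retrieval if the
moduli $|\langle f,\pi(x)\eta\rangle|$ determine every $f$ up to a unimodular
constant. We prove that every irreducible representation of a connected locally
compact group has such a vector. In fact, the orbit of a suitable vector
distinguishes all Hilbert--Schmidt operators. For reducible representations we
obtain a dichotomy. The regular representation of a nontrivial second countable
group does phase retrieval iff the group has no compact conjugation-invariant
neighborhood of the identity. In that case every representation with an
admissible vector has an admissible vector doing phase retrieval. This covers
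all nonunimodular groups, and thus the wavelet transforms on $\LL(\RR^n)$ over
arbitrary admissible dilation groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi$ be a unitary representation of a locally compact group $G$ on
$\HH_\pi$. Each $\eta\in\HH_\pi$ defines a transform
\[ V_\eta f(x)=\langle f,\pi(x)\eta\rangle \qquad (f\in\HH_\pi,\ x\in G), \]
and $\eta$ is {\bf admissible} if $V_\eta$ maps $\HH_\pi$ isometrically into
$\LL(G)$. F\"uhr \cite{Fu02} showed that admissibility has little to do with
irreducibility: if $G$ is nonunimodular and its left regular representation
$\lambda_G$ is type I, then $\lambda_G$ itself has an admissible vector.

Admissibility guarantees that $f$ can be recovered from $V_\eta f$. Often,
however, only $|V_\eta f|$ is available. In signal analysis $|V_\eta f|^2$ is
the spectrogram or scalogram of $f$, and in quantum mechanics it is the outcome
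distribution of a coherent state measurement. We say that $\eta$
{\bf does phase retrieval} if
\[ |V_\eta f|=|V_\eta g| \quad\Longrightarrow\quad
   f=cg \mbox{ for some } c\in\CC,\ |c|=1 . \]
We call $\eta$ {\bf informationally complete} if the only Hilbert--Schmidt
operator $T$ satisfying
\[ \langle T\pi(x)\eta,\pi(x)\eta\rangle=0 \qquad\mbox{for all } x\in G \]
is $T=0$. The term is borrowed from quantum measurement theory \cite{Pr}; for
finite groups one speaks of maximal span vectors \cite{LJBCH}. Such a vector
distinguishes all mixed states. Taking for $T$ a difference of two positive
operators of rank at most one, we see that it does phase retrieval.

Which representations have vectors of these kinds? The answer has been worked
out one class of groups at a time. The classical coherent states of the
Heisenberg group and of compact connected groups are informationally complete
\cite{Pe}; see \cite{GrKoRa} for a survey that includes the windowed Fourier
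transform. Mallat and Waldspurger \cite{MaWa} treated Cauchy wavelets and
analytic signals. Irreducible projective representations of finite abelian
groups were settled in \cite{LJBCH}, and affine groups over prime fields in
\cite{BaFuOu}. F\"uhr and Oussa \cite{FuOu} proved that all irreducible
representations of simply connected nilpotent Lie groups, and of certain finite
$p$-groups, do phase retrieval. Very recently F\"uhr \cite{Fu26} obtained phase
retrieval for wavelet transforms on the whole of $\LL(\RR^n)$, for irreducibly
admissible dilation groups. These results raise the question whether all
irreducible representations do phase retrieval, and \cite{Fu02} suggests asking
whether irreducibility is needed at all.

A simple example shows an obstruction, and also a way around it.

\begin{ex}\label{toy}
Let $G=\RR$ act on $\LL(\RR)$ by translations. If $V_\eta$ is injective, then
$|\widehat\eta|$ is bounded below on some symmetric set of positive measure.
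Every $F\in\LL(\RR)$ with spectrum in this set lies in the range of $V_\eta$,
and so does $\overline F$. Since $|F|=|\overline F|$, no vector does phase
retrieval.

Now adjoin the dilations by powers of $2$. Start with any wavelet $\eta_0$, and
add to it a strongly compressed copy of a second function $\zeta$:
\[ \eta(t)=\eta_0(t)+\varepsilon\,2^{k/2}\zeta(2^kt). \]
At scale $2^k$ and position $y$, the transform of $f$ is the sum of
$\varepsilon\langle f,\zeta(\cdot-y)\rangle$ and a contribution of $\eta_0$.
For large $k$ the latter is almost constant on bounded sets of $y$. It plays
the part of an unknown reference wave, which can be eliminated by comparing
intensities at a few positions. So an arbitrarily small change of the wavelet
builds a prescribed measurement into $|V_\eta f|$.
\end{ex}

What makes the second half of the example work is that conjugation in the group
distorts neighborhoods of the identity without bound. Recall that $G$ is an
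{\bf [IN]-group} if it has a compact neighborhood of the identity which is
invariant under all conjugations. Abelian, compact and discrete groups are
[IN]-groups, and every [IN]-group is unimodular. We call $\pi$ {\bf mixing} if
its matrix coefficients vanish at infinity. Our main results are the following.

\begin{thm}\label{conn}
Every irreducible representation of a connected locally compact group has an
informationally complete vector. In particular, it does phase retrieval.
\end{thm}

\begin{thm}\label{dich}
For a nontrivial locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is not an [IN]-group.
\item[(b)] In every mixing representation of $G$, the informationally complete
vectors form a dense $G_\delta$-set.
\item[(c)] $\lambda_G$ has a vector doing phase retrieval.
\item[(d)] Every representation of $G$ with an admissible vector has an
admissible vector doing phase retrieval.
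\end{enumerate}
\end{thm}

Neither theorem involves a type I assumption, and Theorem \ref{dich} allows
arbitrary multiplicities. By the Howe--Moore theorem \cite{HoMo}, part (b) also
applies to groups such as ${\rm SL}(n,{\mathbb Q}_p)$, $n\ge2$, for all
representations without nonzero invariant vectors. For wavelet transforms we
obtain:

\begin{cor}\label{wav}
\begin{enumerate}
\item[(i)] Let $G$ be nontrivial, with $\lambda_G$ of type I. Then $\lambda_G$
has an admissible vector doing phase retrieval iff $G$ is nonunimodular. In this
case every subrepresentation of $\lambda_G$ has such a vector.
\item[(ii)] Let $H<{\rm GL}(n,\RR)$ be a closed subgroup. If the quasiregular
representation of $\RR^n\rtimes H$ on $\LL(\RR^n)$ has an admissible vector,
then it has one doing phase retrieval.
\item[(iii)] Every discrete series representation of a connected group has an
admissible vector doing phase retrieval.
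\end{enumerate}
\end{cor}

\begin{proof}
(i) For nonunimodular $G$, admissible vectors exist by
\cite[Theorem 0.2, Corollary 0.3]{Fu02}, and (d) applies. If $G$ is unimodular
and $\lambda_G$ has an admissible vector, then $G$ is discrete by
\cite[Proposition 0.4]{Fu02}, so (c) fails.

(ii) By \cite{LWWW}, the hypothesis forces $\RR^n\rtimes H$ to be
nonunimodular. Now use (d).

(iii) If the group is unimodular, every nonzero vector is a multiple of an
admissible one \cite[14.3]{Di}, and we use Theorem \ref{conn}. Otherwise
admissible vectors exist by \cite{DuMo}, and we use (d).
\end{proof}

Part (ii) includes discrete dilation groups. For instance, there is
$\psi\in\LL(\RR)$ with $\sum_{j\in\ZZ}|\widehat\psi(2^j\omega)|^2=1$ almost
everywhere, such that the functions $|f\ast\psi(2^j\cdot)|$, $j\in\ZZ$,
determine every complex-valued $f\in\LL(\RR)$ up to a global phase.

Section 1 gives a criterion for informational completeness, and Section 2
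applies it to connected groups. Section 3 adds the admissibility requirement,
which for nonunimodular groups needs the separate argument suggested by Example
\ref{toy}. Two of our devices have well-known ancestors. Adding small, far
translated pieces within a Baire category argument is standard in linear
dynamics \cite{BaMa}, and the use of a reference wave is the principle of
holography.

We close with our conventions. Groups are second countable, and representations
are unitary and strongly continuous, on separable Hilbert spaces. The left Haar
measure of $E\subset G$ is $|E|$, and the modular function is normalized by
$|Ez|=\Delta_G(z)|E|$. The identity component is $G^0$, and $\rho_G$ is the
right regular representation. We write $\HS(\HH)$ for the Hilbert--Schmidt
operators, with norm $\|\cdot\|_2$. The operator $u\otimes v$ is
$f\mapsto\langle f,v\rangle u$, and $P_\eta=\eta\otimes\eta$.

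\section{A criterion for informational completeness}

Let $\Pi$ be the representation of $G$ on $\HS(\HH_\pi)$ given by
$\Pi(x)T=\pi(x)T\pi(x)^*$. We have $\Pi(x)P_\eta=P_{\pi(x)\eta}$ and
$\langle T,P_v\rangle=\langle Tv,v\rangle$. Hence $\eta$ is informationally
complete iff $P_\eta$ is cyclic for $\Pi$.

Let us call $\pi$ {\bf dispersive} if the following holds. For every
$\eta\in\HH_\pi$, every compact neighborhood $U$ of the identity and every
$\delta>0$, there are $z\in G$ and a Borel probability measure $\mu$ on $U$ with
\[ \Big\|\int_U\Pi(yz)P_\eta\,d\mu(y)\Big\|_2<\delta . \]
To interpret this condition, note that
\begin{equation}\label{gram}
\Big\|\int_U\Pi(yz)P_\eta\,d\mu(y)\Big\|_2^2
=\int_U\int_U|\langle\pi(yz)\eta,\pi(y'z)\eta\rangle|^2\,d\mu(y)\,d\mu(y') .
\end{equation}
So a suitable translate of $\eta$ is moved to almost orthogonal positions by
elements that are close to the identity.

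\begin{prop}\label{baire}
Let $\pi$ be dispersive. Let $\EE$ be a $\pi(G)$-invariant Banach space,
continuously and densely embedded in $\HH_\pi$, on which $G$ acts by isometries.
Then the informationally complete vectors in $\EE$ form a dense $G_\delta$-set
in $\EE$.
\end{prop}

\begin{proof}
Choose a sequence $(\zeta_m)$ in $\EE$ which is a dense subset of the unit
sphere of $\HH_\pi$. By polarization, the $P_{\zeta_m}$ span a dense subspace of
$\HS(\HH_\pi)$. Let $O_{m,k}$ be the set of $\eta\in\EE$ for which the distance
from $P_{\zeta_m}$ to the span of $\Pi(G)P_\eta$ is less than $1/k$. These sets
are open, and their intersection is the set in question. It remains to show that
each $O_{m,k}$ is dense.

Write $\zeta=\zeta_m$, and fix $\eta_0\in\EE$ and $\varepsilon>0$. Given
$\theta>0$, choose $U$ such that $\|\pi(y)\zeta-\zeta\|\le\theta$ on $U$. Then
choose $z$ and $\mu$ as in the definition, for $\eta_0$ and $\delta=\theta^2$.
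Put
\[ \eta=\eta_0+\varepsilon\,\pi(z^{-1})\zeta,\qquad
   v_y=\pi(yz)\eta_0,\qquad \zeta_y=\pi(y)\zeta . \]
Then $\pi(yz)\eta=v_y+\varepsilon\zeta_y$, so that
\[ \Pi(yz)P_\eta=P_{v_y}+\varepsilon\,(v_y\otimes\zeta_y+\zeta_y\otimes v_y)
   +\varepsilon^2P_{\zeta_y} . \]
We integrate this against $\mu$. The first term contributes at most $\theta^2$
in norm. By \eqref{gram} and the Cauchy--Schwarz inequality,
\[ \Big\|\int v_y\,d\mu(y)\Big\|^2
   \le\iint|\langle v_y,v_{y'}\rangle|\,d\mu(y)\,d\mu(y')\le\theta^2 , \]
and therefore $\|\int v_y\otimes\zeta_y\,d\mu(y)\|_2\le\theta(1+\|\eta_0\|)$.
Finally, $\|P_{\zeta_y}-P_\zeta\|_2\le2\theta$. Altogether,
\[ \Big\|\varepsilon^{-2}\int\Pi(yz)P_\eta\,d\mu(y)-P_\zeta\Big\|_2
   \le\frac{\theta^2}{\varepsilon^2}
   +\frac{2\theta(1+\|\eta_0\|)}{\varepsilon}+2\theta . \]
The integral lies in the closed span of $\Pi(G)P_\eta$. Thus $\eta\in O_{m,k}$
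if $\theta$ is small enough. Since
$\|\eta-\eta_0\|_\EE=\varepsilon\|\zeta\|_\EE$ and $\varepsilon$ was arbitrary,
$O_{m,k}$ is dense.
\end{proof}

The next lemma is the source of the [IN] condition in Theorem \ref{dich}.

\begin{lemma}\label{mix}
If $G$ is not an [IN]-group, every mixing representation of $G$ is dispersive.
\end{lemma}

\begin{proof}
We first show that every compact $K\subset G$ satisfies
\begin{equation}\label{small}
\inf_{z\in G}|K\cap zKz^{-1}|=0 .
\end{equation}
For nonunimodular $G$ this follows from $|zKz^{-1}|=\Delta_G(z)^{-1}|K|$.

Let $G$ be unimodular, so that $\gamma(z)f(x)=f(z^{-1}xz)$ defines a unitary
representation on $\LL(G)$. Let $\xi$ be the element of minimal norm in the
closed convex hull of $\gamma(G)\mathbf 1_K$. It is $\gamma$-invariant. If the
infimum in \eqref{small} were positive, we would have
$\langle\xi,\mathbf 1_K\rangle>0$, hence $\xi\ne0$. The function
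$x\mapsto\langle\lambda_G(x)\xi,\xi\rangle$ is continuous, invariant under
conjugation, and vanishes at infinity. The set where its modulus is at least
$\|\xi\|^2/2$ would then be a compact invariant neighborhood of the identity.
This proves \eqref{small}.

Now let $\pi$ be mixing, and let $\eta$, $U$ and $\delta$ be given. Put
$\varphi(x)=\langle\pi(x)\eta,\eta\rangle$, and choose a compact set
$K\supset U^{-1}U$ outside which $|\varphi|^2<\delta^2/2$. Let $\mu$ be the
normalized Haar measure on $U$. The integrand on the right of \eqref{gram} is
$|\varphi(z^{-1}y'^{-1}yz)|^2$. For fixed $y'\in U$, the set of $y\in U$ with
$z^{-1}y'^{-1}yz\in K$ has Haar measure at most $|K\cap zKz^{-1}|$. So
\eqref{gram} is at most
\[ \frac{\delta^2}{2}+\|\eta\|^4\,\frac{|K\cap zKz^{-1}|}{|U|} , \]
which is less than $\delta^2$ for suitable $z$.
\end{proof}

\section{Proof of Theorem \ref{conn}}

In this section $G$ is connected and $\pi$ is irreducible.

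By the Gleason--Yamabe theorem \cite{MoZi}, $G$ has arbitrarily small compact
normal subgroups $N$ with Lie quotient. If $N$ is small enough, averaging over
$N$ produces a nonzero $N$-fixed vector. The space of these vectors is
$G$-invariant, so $N$ acts trivially. After dividing by the kernel of $\pi$, we
may therefore assume that $G$ is a Lie group and that $\pi$ is faithful. Let
$\fg$ be the Lie algebra and $\fz$ its center. By Schur's lemma $\exp\fz$ acts
by scalars. Hence it acts trivially under $\Pi$, and $\dim\fz\le1$.

Irreducible representations need not be mixing, so Lemma \ref{mix} is not
available. In its place we use Moore's form of the Mautner phenomenon
\cite{Mo}.

\begin{thm}[Moore]\label{moore}
Let $L$ be a connected Lie group with Lie algebra $\fl$, and let $X\in\fl$. Let
$\fh$ be the smallest ideal of $\fl$ such that $\{e^{t\ad X}:t\in\RR\}$ acts on
$\fl/\fh$ as a relatively compact group. In any representation of $L$, a vector
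fixed by $\exp\RR X$ is fixed by $\exp\fh$.
\end{thm}

\begin{lemma}\label{noeig}
If $X\in\fg\setminus\fz$ and $\ad X$ is nilpotent, then $\Pi(\exp\RR X)$ has no
nonzero fixed vector.
\end{lemma}

\begin{proof}
Suppose that $0\ne T\in\HS(\HH_\pi)$ commutes with $\pi(\exp\RR X)$. A nonzero
eigenvalue of $T^*T$ has a finite-dimensional invariant eigenspace. Hence there
are $v\ne0$ and $\omega\in\RR$ with $\pi(\exp tX)v=e^{i\omega t}v$ for all $t$.

Apply Theorem \ref{moore} to $L=G\times\RR$, the representation
$(x,s)\mapsto e^{-i\omega s}\pi(x)$, and the element $(X,1)$. A relatively
compact unipotent group is trivial, so $\fh$ is the ideal of $\fg$ generated by
$[X,\fg]$. Thus $v$ is fixed by the normal subgroup of $G$ generated by
$\exp\fh$. By irreducibility this subgroup acts trivially. Since $\pi$ is
faithful, $[X,\fg]=0$, which is a contradiction.
\end{proof}

We distinguish two cases, according to the adjoint action of $G$ on $\fg/\fz$.

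\begin{lemma}\label{unb}
If the adjoint action on $\fg/\fz$ has an unbounded orbit, then $\pi$ is
dispersive.
\end{lemma}

\begin{proof}
Fix a linear complement of $\fz$ in $\fg$, with a norm. By assumption there are
$Y\in\fg$ and $z_n\in G$ such that
\[ \Ad(z_n^{-1})Y=r_nX_n+Z_n , \]
where $Z_n\in\fz$, the $X_n$ are unit vectors in the complement, and
$r_n\to\infty$. We may assume that $X_n\to X$, and then $X\notin\fz$. The
operator $\ad X_n$ is conjugate to $r_n^{-1}\ad Y$, so its eigenvalues tend to
zero. Hence $\ad X$ is nilpotent, and Lemma \ref{noeig} applies to $X$.

Let $\eta$ and $U$ be given, and write
\[ M(X',R)=\frac1R\int_0^R\Pi(\exp tX')P_\eta\,dt
   \qquad(X'\in\fg,\ R>0) . \]
Choose $s_0>0$ with $\exp sY\in U$ for $0\le s\le s_0$. Let $\mu$ be the image
of normalized Lebesgue measure on $[0,s_0]$ under $s\mapsto\exp sY$. Since
$\exp\fz$ acts trivially under $\Pi$,
\[ \int_U\Pi(yz_n)P_\eta\,d\mu(y)=\Pi(z_n)\,M(X_n,s_0r_n) . \]
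Fix $R>0$, and cut $[0,s_0r_n]$ into intervals of length $R$ and a remainder.
This gives
\[ \|M(X_n,s_0r_n)\|_2\le\|M(X_n,R)\|_2+\frac{R}{s_0r_n}\|\eta\|^2 . \]
As $n\to\infty$, the right-hand side tends to $\|M(X,R)\|_2$. By the mean
ergodic theorem and Lemma \ref{noeig}, $\|M(X,R)\|_2\to0$ as $R\to\infty$.
Therefore $\|M(X_n,s_0r_n)\|_2\to0$.
\end{proof}

In the situation of Lemma \ref{unb}, Theorem \ref{conn} follows from Proposition
\ref{baire} with $\EE=\HH_\pi$. We now show that the remaining case consists of
classical examples.

Suppose that all orbits in $\fg/\fz$ are bounded. Then $\fg/\fz$ carries an
invariant scalar product, so it is the direct sum of its center and a compact
semisimple algebra. Let $\fn\subset\fg$ be the preimage of this center. It is
the radical of $\fg$, and $[\fg,\fn]\subset\fz$. A Levi factor $\fs$ is compact
semisimple, and the Jacobi identity gives
\[ [\fs,\fn]=[[\fs,\fs],\fn]\subset[\fs,\fz]=0 . \]
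So $\fg=\fs\oplus\fn$ is a direct sum of ideals. The algebra $\fn$ has center
$\fz$ and satisfies $[\fn,\fn]\subset\fz$. As $\dim\fz\le1$, either $\fn=\fz$ or
$\fn$ is a Heisenberg algebra.

The universal cover of $G$ is thus a product $S\times N$, with $S$ compact and
connected, and $\pi$ lifts to an outer tensor product $\pi_1\otimes\pi_2$ of
irreducible representations. Here $\pi_1$ is finite-dimensional. By the
Stone--von Neumann theorem, $\pi_2$ is a character or a Schr\"odinger
representation. In an outer tensor product, the tensor product of two cyclic
vectors is cyclic. So it suffices to find informationally complete vectors for
$\pi_1$ and $\pi_2$ separately. This is well known \cite{Pe}, and we recall the
arguments.

For $\pi_1$, take a highest weight vector $v$. The negative root vectors of
$\fs_\CC$ act on $v\otimes v$ through the first factor only, because their
adjoints annihilate $v$. Hence the cyclic subspace of $P_v$ contains all
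$u\otimes v$. By invariance it contains all $u\otimes\pi_1(s)v$, and so it is
everything.

For a character there is nothing to prove. For a Schr\"odinger representation,
take the Gaussian. In the Fock model its orbit consists, up to nonzero scalars,
of a total family of vectors $e_w$ depending holomorphically on $w\in\CC^d$. The
function $\langle Te_w,e_{w'}\rangle$ is holomorphic in $w$ and antiholomorphic
in $w'$. If it vanishes for $w=w'$, it vanishes identically, and $T=0$.

This completes the proof of Theorem \ref{conn}.

\section{Proof of Theorem \ref{dich}}

The implication (a) $\Rightarrow$ (b) follows from Lemma \ref{mix} and
Proposition \ref{baire}. Since $\lambda_G$ is mixing, (b) implies (c). We will
prove (a) $\Rightarrow$ (d), and then show that (c) and (d) both fail for
nontrivial [IN]-groups.

For the proof of (d), let $\pi$ have an admissible vector $\eta_*$. Then $\pi$
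embeds in $\lambda_G$ and is therefore mixing. Let $\EE_\pi$ be the space of all
$\eta\in\HH_\pi$ for which $V_\eta$ is a bounded operator from $\HH_\pi$ to
$\LL(G)$, with the norm
\[ \|\eta\|_{\EE_\pi}=\|\eta\|+\|V_\eta\| . \]
Norm convergence $\eta_n\to\eta$ implies uniform convergence
$V_{\eta_n}f\to V_\eta f$, so $\EE_\pi$ is complete. From
$V_{\pi(z^{-1})\zeta}f(x)=V_\zeta f(xz^{-1})$ we get
\begin{equation}\label{scale}
\|V_{\pi(z^{-1})\zeta}\|=\Delta_G(z)^{1/2}\,\|V_\zeta\| .
\end{equation}
Thus $\EE_\pi$ is invariant. It contains the cyclic vector $\eta_*$, so it is
dense in $\HH_\pi$.

Let us say that $\eta$ {\bf separates} a pair $(f,g)$ if $|V_\eta f|$ and
$|V_\eta g|$ are different functions. The following lemma allows us to ignore
exact admissibility during the construction.

\begin{lemma}\label{norm}
Suppose that the vectors separating all linearly independent pairs are dense in
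$\EE_\pi$. Then $\pi$ has an admissible vector doing phase retrieval.
\end{lemma}

\begin{proof}
Choose such a vector $\eta$ with $\|V_\eta-V_{\eta_*}\|<1$. Then $V_\eta$ is
bounded below. In particular it is injective, which takes care of linearly
dependent pairs, and so $\eta$ does phase retrieval. The operator
$S=V_\eta^*V_\eta$ is positive and invertible, and it commutes with $\pi$. For
$\eta'=S^{-1/2}\eta$ we have $V_{\eta'}=V_\eta S^{-1/2}$. Hence $\eta'$ is
admissible and does phase retrieval.
\end{proof}

If $G$ is unimodular and not an [IN]-group, then $G$ acts isometrically on
$\EE_\pi$ by \eqref{scale}. Lemma \ref{mix} and Proposition \ref{baire} verify
the hypothesis of Lemma \ref{norm}, and (d) follows.

For nonunimodular $G$ this reasoning breaks down. The proof of Lemma \ref{mix}
uses elements with $\Delta_G(z)$ large, and by \eqref{scale} the corresponding
perturbations are large in $\EE_\pi$. We have to move in the opposite direction,
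as in Example \ref{toy}. So we fix $z\in G$ with $\Delta_G(z)<1$ and put
\[ \alpha(y)=z^{-1}yz . \]
This automorphism multiplies Haar measure by $\Delta_G(z)$. We need substitutes
for the translations in the example, that is, widely separated elements which
are contracted by $\alpha$.

Write $\con(\alpha)=\{y:\alpha^k(y)\to e\mbox{ as }k\to\infty\}$ for the
contraction group. We use two facts about an inner automorphism $\alpha$ of a
totally disconnected, metrizable, locally compact group, both phrased in terms
of Willis's scale $s(\alpha)\in\NN$. First, $\alpha$ multiplies Haar measure by
$s(\alpha)/s(\alpha^{-1})$ \cite{Wi}. Second, $\con(\alpha)$ is relatively
compact iff $s(\alpha^{-1})=1$ \cite{BaWi}. Consequently, if $\alpha$ decreases
Haar measure on such a group, then $\con(\alpha)$ is not relatively compact.

\begin{lemma}\label{contr}
Let $C\subset G$ be compact and $r\in\NN$. There are $y_1,\dots,y_r\in G$,
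integers $k_n\to\infty$ and elements $y_{i,n}\in G$ such that
$y_iy_j^{-1}\notin C$ for $i\ne j$, and
\[ y_{i,n}\to y_i,\qquad\alpha^{k_n}(y_{i,n})\to e\qquad(n\to\infty) . \]
\end{lemma}

\begin{proof}
The group $G^0$ has a largest compact normal subgroup $W$, and $G^0/W$ is a Lie
group without nontrivial compact normal subgroups \cite{MoZi}. The subgroup $W$
is normal in $G$, and $\alpha$ multiplies Haar measure on $G/W$ by
$\Delta_G(z)$. We claim that the contraction group of $\alpha$ in $G/W$ is not
relatively compact. While proving this we may assume that $W$ is trivial. By
Weil's integral formula, $\alpha$ decreases Haar measure on $G^0$ or on $G/G^0$.

Suppose that it does so on $G^0$, that is, $|\det d\alpha|<1$ on the Lie algebra
$\fg$. Let $L$ be the closure of $\con(\alpha)\cap G^0$, and let $\fl$ be its
Lie algebra. Then $L$ is $\alpha$-invariant, and $\fl$ contains every
$X\in\fg$ with $(d\alpha)^kX\to0$. So all eigenvalues of $d\alpha$ on $\fg/\fl$
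have modulus at least one. If $L$ were compact, we would also have
$|\det(d\alpha|_\fl)|=1$, and hence $|\det d\alpha|\ge1$. Thus $L$ is not
compact.

Suppose instead that $\alpha$ decreases Haar measure on $G/G^0$. By the facts
quoted above, its contraction group there is not relatively compact, and it
suffices to lift this group to $G$. By the Gleason--Yamabe theorem there is an
open subgroup $G_1$ with a compact normal subgroup $K$ such that $G_1/K$ is a
Lie group. The intersection $K\cap G^0$ is compact and normal in $G^0$, hence
trivial. The group $G_1/G^0K$ is both a Lie group and totally disconnected,
hence discrete. So $G^0K\cong G^0\times K$ is open in $G$, and $K$ maps
isomorphically onto a compact open subgroup of $G/G^0$.

A continuous homomorphism from a profinite group to a Lie group has open kernel.
Applying this to the $G^0$-component of $\alpha$, which is defined on an open
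subgroup of $K$, we find an open subgroup $K'\subset K$ with
$\alpha(K')\subset K$. Now let $\bar y\in G/G^0$ be contracted by $\alpha$. For
all $k$ beyond some $k_0$, the element $\alpha^k(\bar y)$ has a unique lift
$x_k\in K'$, and $x_k\to e$. Since $\alpha(x_k)\in K$, we have
$\alpha(x_k)=x_{k+1}$. Hence $\alpha^{-k_0}(x_{k_0})$ is a lift of $\bar y$
which lies in $\con(\alpha)$. The claim is proved.

We return to general $W$. By the claim, we can choose inductively elements
$y_1'W,\dots,y_r'W$ of the contraction group in $G/W$ with
$y_i'y_j'^{-1}\notin CW$ for $i\ne j$. There are
$u_{i,k}\in\alpha^k(y_i')W$ with $u_{i,k}\to e$ as $k\to\infty$. The elements
$\alpha^{-k}(u_{i,k})$ lie in the compact set $y_i'W$. Along a common
subsequence $(k_n)$ they converge to points $y_i\in y_i'W$. Put
$y_{i,n}=\alpha^{-k_n}(u_{i,k_n})$.
\end{proof}

We can now carry out the idea of Example \ref{toy}. Let $D$ be the set of pairs
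$(f,g)$ with $\|f\|,\|g\|\le1$. With the product of the weak topologies, $D$ is
compact and metrizable. For compact $\KK\subset D$, let $O_\KK$ be the set of
$\eta\in\EE_\pi$ separating every pair in $\KK$.

The set $O_\KK$ is open. Indeed, let $\eta_n\to\eta$, where $\eta_n$ does not
separate $(f_n,g_n)\in\KK$. A subsequence of these pairs converges in $\KK$, and
its limit is not separated by $\eta$.

\begin{prop}\label{holo}
Let $G$ be nonunimodular. Every linearly independent pair $(f_0,g_0)\in D$ has a
compact neighborhood $\KK$ in $D$ such that $O_\KK$ is dense in $\EE_\pi$.
\end{prop}

\begin{proof}
For $(p,q)\in\CC^2$ define the row vector
\[ m(p,q)=(1,\ \re p,\ \im p,\ \re q,\ \im q,\ |p|^2-|q|^2)\in\RR^6 . \]
Its values at the six points
\[ (0,0),\quad(1,0),\quad(-1,0),\quad(i,0),\quad(0,1),\quad(0,i) \]
are linearly independent. Since $f_0,g_0$ are linearly independent and $\EE_\pi$
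is dense, there are $\zeta_1,\dots,\zeta_6\in\EE_\pi$ for which the pairs
$(\langle f_0,\zeta_j\rangle,\langle g_0,\zeta_j\rangle)$ are these six points.

Apply Lemma \ref{contr} with $r=6$ and a compact set $C$, and put
\[ \zeta=\sum_{j=1}^6\pi(y_j^{-1})\zeta_j . \]
For $(f,g)\in D$, let $M(f,g)$ be the $6\times6$ matrix with rows
$m(V_\zeta f(y_i),V_\zeta g(y_i))$. We have
\[ V_\zeta f_0(y_i)=\langle f_0,\zeta_i\rangle
   +\sum_{j\ne i}\langle f_0,\pi(y_iy_j^{-1})\zeta_j\rangle , \]
and likewise for $g_0$. As $\pi$ is mixing, we can choose $C$ so large that the
sums are as small as we please. We fix $C$ such that $M(f_0,g_0)$ is invertible.
The map $M$ is continuous on $D$, so it takes invertible values on a compact
neighborhood $\KK$ of $(f_0,g_0)$.

Let $\eta_0\in\EE_\pi$ and $\varepsilon>0$, and consider
\[ \eta_n=\eta_0+\varepsilon\,\pi(z^{-k_n})\zeta . \]
By \eqref{scale} and the choice of $z$, we have
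$\|\eta_n-\eta_0\|_{\EE_\pi}\le\varepsilon\|\zeta\|_{\EE_\pi}$ for large $n$.
It therefore suffices to show that $\eta_n\in O_\KK$ for all large $n$.

Suppose not. Along a subsequence there are $(f_n,g_n)\in\KK$ with
$|V_{\eta_n}f_n|=|V_{\eta_n}g_n|$. Passing to a further subsequence, we may
assume that $(f_n,g_n)\to(f,g)\in\KK$ and that
\[ \langle f_n,\pi(z^{k_n})\eta_0\rangle\to a,\qquad
   \langle g_n,\pi(z^{k_n})\eta_0\rangle\to b \]
for some $a,b\in\CC$. We evaluate the transforms at
$x_{i,n}=y_{i,n}z^{k_n}=z^{k_n}\alpha^{k_n}(y_{i,n})$:
\[ V_{\eta_n}f_n(x_{i,n})
   =\big\langle f_n,\pi(z^{k_n})\pi(\alpha^{k_n}(y_{i,n}))\eta_0\big\rangle
   +\varepsilon\,\langle f_n,\pi(y_{i,n})\zeta\rangle . \]
By Lemma \ref{contr} this tends to $a+\varepsilon p_i$, where
$p_i=V_\zeta f(y_i)$. The essential point is that $a$ does not depend on $i$. In
the same way, $V_{\eta_n}g_n(x_{i,n})\to b+\varepsilon q_i$, where
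$q_i=V_\zeta g(y_i)$. Hence $|a+\varepsilon p_i|=|b+\varepsilon q_i|$, that is,
\[ |a|^2-|b|^2+2\varepsilon\re(\bar ap_i)-2\varepsilon\re(\bar bq_i)
   +\varepsilon^2(|p_i|^2-|q_i|^2)=0\qquad(i=1,\dots,6) . \]
This is a real linear relation among the columns of $M(f,g)$, in which the last
column has the coefficient $\varepsilon^2\ne0$. But $M(f,g)$ is invertible.
\end{proof}

Since $D$ is second countable, countably many of the neighborhoods $\KK$ from
Proposition \ref{holo} cover all linearly independent pairs in $D$. By Baire's
theorem, the corresponding sets $O_\KK$ have a dense intersection. A vector in
this intersection separates every linearly independent pair, because any pair
can be scaled into $D$. Lemma \ref{norm} now gives (d) for nonunimodular groups.

It remains to treat [IN]-groups. We extend the first half of Example \ref{toy},
using the known fact that the group von Neumann algebra of an [IN]-group has a
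finite summand \cite{Ta}. We construct the summand we need directly.

\begin{prop}\label{in}
Let $G$ be a nontrivial [IN]-group. Then $\lambda_G$ has a subrepresentation
which has an admissible vector, but no vector doing phase retrieval.
\end{prop}

\begin{proof}
The group $G$ is unimodular. Let $U$ be a compact symmetric invariant
neighborhood of the identity, and let $\xi=\mathbf 1_U$. The operator $A=V_\xi$
on $\LL(G)$ is given by
\[ Af=f\ast\xi=\xi\ast f . \]
It is nonzero and selfadjoint, it belongs to the center of $\lambda_G(G)''$, and
it commutes with complex conjugation $J$.

We may assume that $A$ has rank at least two. For noncompact $G$ this is
automatic, since $\lambda_G$ has no nonzero finite-dimensional
subrepresentation. For compact $G$ we can take $U$ arbitrarily small, and then
$|U|^{-1}A$ approximates the identity strongly. Choose $t>0$ such that the
spectral projection $Q$ of $A$ for the set $\{|s|\ge t\}$ has rank at least two.
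The space $\HH=Q\LL(G)$ is invariant under $\lambda_G$ and $J$.

Let $h(s)=1/s$ for $|s|\ge t$ and $h(s)=0$ otherwise, and put
$\eta_*=h(A)\xi\in\HH$. Then $V_{\eta_*}=Ah(A)=Q$, so $\eta_*$ is admissible for
$\HH$.

By the commutation theorem \cite[13.10]{Di}, the commutant $\mathcal M$ of
$\lambda_G|_\HH$ is generated by the operators $\rho_G(x)|_\HH$. Like $\xi$, the
function $\eta_*$ is invariant under conjugation, which means that
$\rho_G(x)\eta_*=\lambda_G(x^{-1})\eta_*$. It follows that
\[ \langle\rho_G(xy)\eta_*,\eta_*\rangle=\langle\rho_G(yx)\eta_*,\eta_*\rangle
   \qquad(x,y\in G) . \]
Hence $\tau(T)=\langle T\eta_*,\eta_*\rangle$ is a finite normal trace on
$\mathcal M$. It is faithful because $\eta_*$ is cyclic for $\lambda_G|_\HH$.

Suppose that $\eta\in\HH$ does phase retrieval for $\HH$. Let $B$ be the
restriction of $V_\eta$ to $\{f\in\HH:V_\eta f\in\LL(G)\}$. This operator is
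closed and injective, and it commutes with left translations. Its domain
contains $QC_c(G)$, by unimodularity and Young's inequality, and so is dense.

In the polar decomposition $B=w|B|$, the isometry $w:\HH\to\LL(G)$ intertwines
left translations. Since $Q\in\lambda_G(G)''$, its range lies in $\HH$. Thus
$w\in\mathcal M$, and $w$ is unitary because $\tau$ is a faithful finite trace.
The projections
\[ e_n=w\,\mathbf 1_{[1/n,n]}(|B|)\,w^*\in\mathcal M \]
increase to the identity of $\HH$, and their ranges are contained in the range
of $B$. The projections $e_n'=Je_nJ\in\mathcal M$ also increase to the identity.
Since
\[ \tau(1-e_n\wedge e_n')\le\tau(1-e_n)+\tau(1-e_n')\to0 , \]
so do the projections $e_n\wedge e_n'$.

For large $n$, the range of $e_n\wedge e_n'$ is therefore a $J$-invariant
subspace of $V_\eta(\HH)$ of dimension at least two. It contains linearly
independent real functions $F_1,F_2$. Then $F_1+iF_2$ and $F_1-iF_2$ are
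linearly independent elements of $V_\eta(\HH)$ with the same modulus, which is a
contradiction.
\end{proof}

Proposition \ref{in} shows that (d) fails for nontrivial [IN]-groups. So does
(c): if $\eta$ did phase retrieval for $\lambda_G$, then $Q\eta$ would do so for
$\HH$, because $V_\eta f=V_{Q\eta}f$ for $f\in\HH$. Theorem \ref{dich} is
proved.

\section{Concluding remarks}

Our results concern existence and uniqueness only. The vectors produced by the
category arguments are not explicit, and we make no claim about their smoothness
or decay. Stable reconstruction is not to be expected, since it fails for
continuous frames of infinite-dimensional spaces in general \cite{AlGr}.

Theorem \ref{conn}, in its strong form, does not extend to all locally compact
groups. Let $G$ be free on $a,b$ and let $L=\langle a\rangle$. As $L$ is its own
commensurator, the representation on $\ell^2(G/L)$ is irreducible by Mackey's
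criterion. The group $G$ acts freely, with infinitely many orbits, on pairs of
distinct cosets. So $\Pi$ contains $\lambda_G\oplus\lambda_G$, which has von
Neumann dimension two and is not cyclic. Hence there is no informationally
complete vector.

We do not know whether every irreducible representation of every locally compact
group does phase retrieval. In particular, we have not settled the question for
finite groups, where the methods above give nothing. There is, however, a short
argument for monomial representations. It covers all irreducible representations
of finite nilpotent groups, and so removes the restrictions on $p$-groups in
\cite{FuOu}.

\begin{prop}
Let $\pi$ be an irreducible representation of a finite group $G$, induced from a
character $\chi$ of a subgroup $K$. Then almost every vector is informationally
complete.
\end{prop}

\begin{proof}
By Frobenius reciprocity, an irreducible representation $\sigma$ of $K$ occurs
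in $\pi|_K$ at most $\dim({\rm Ind}_K^G\sigma)/\dim\pi=\dim\sigma$ times. Hence
$\pi|_K$ has a cyclic vector $u$. Choose $v\ne0$ with $\pi(k)v=\chi(k)v$ for
$k\in K$. The span of $\Pi(K)(u\otimes v)$ contains $u'\otimes v$ for every
$u'$, so $u\otimes v$ is cyclic for $\Pi$. Thus some maximal minor of the family
$(\Pi(x)(u\otimes v))_{x\in G}$, regarded as a polynomial in the coordinates of
$u$ and the conjugate coordinates of $v$, is not zero. Such a polynomial remains
nonzero when restricted to $u=v$, and then it vanishes only on a null set.
\end{proof}

\end{document}
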